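\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Bez}{Bez}
\newenvironment{pf}[1][Proof]{\par\smallskip\noindent{\it #1 ---}\ }{\hfill$\square$\par\medskip}

\title{Self-Adjoint Solutions of the Additive Deligne--Simpson Problem for Arbitrary Conjugacy Classes}
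\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
O.~Gleizer constructed scalar products for which the rigid triples of matrices from Simpson's list are self-adjoint. We remove the restrictions on the number of matrices, their Jordan types, their eigenvalues, and rigidity. Whenever given conjugacy classes contain an irreducible tuple with sum zero, they contain an irreducible tuple of symmetric matrices with sum zero. If the eigenvalues are real, they contain such a tuple which is real and self-adjoint for a real, possibly indefinite, scalar product.

We also show that real scalar products realize the same signatures, and the same orbits, as hermitian ones. The only exceptions are rigid tuples that cannot be written with real matrices. In particular, for every signature $(r,s)$, Horn's problem for diagonalizable matrices with real spectra has the same answer for $O(r,s)$ as for $U(r,s)$.

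The matrices and the scalar products are given by residues on a spectral curve. For rigid tuples the formulas reduce to B\'ezout matrices.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $C_1,\dots,C_k$ be conjugacy classes of complex $n\times n$ matrices. By a {\it solution} we mean a tuple $A=(A_1,\dots,A_k)$ with
$$
A_1+\dots+A_k=0,\qquad A_j\in C_j .
$$
Adding zero matrices if necessary, we assume $k\ge3$. A solution, real or complex, is {\it irreducible} if the $A_j$ have no common invariant subspace in $\C^n$ other than $0$ and $\C^n$. The additive Deligne--Simpson problem asks when an irreducible solution exists. After work of C.~Simpson \cite{S} and V.~Kostov \cite{Ko}, it was solved by W.~Crawley-Boevey \cite{CB2}. Put
\begin{equation}
\label{eq:p}
p=1-n^2+\frac12\sum_{j=1}^k\dim C_j .
\end{equation}
If irreducible solutions exist, then up to conjugation they depend on $2p$ parameters. For $p=0$ the solution is unique up to conjugation and is called {\it rigid}. A {\it scalar product} will mean a non-degenerate symmetric bilinear form.

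O.~Gleizer \cite{G} treats the rigid triples of diagonalizable matrices one of which has simple spectrum. These form Simpson's list: three infinite families and one extra case. For eigenvalues outside certain hyperplanes, he writes down the triple and a scalar product for which it is self-adjoint \cite[Theorem 1.2]{G}. Both are real when the eigenvalues are real. Our first result extends this to all conjugacy classes.

\begin{theorem}
\label{thm:form}
Let $C_1,\dots,C_k$ be any conjugacy classes which admit an irreducible solution.
\begin{enumerate}
\item There is an irreducible solution consisting of symmetric matrices. Up to conjugation, such solutions depend on exactly $p$ parameters.
\item Suppose that all the eigenvalues are real, or that some irreducible solution is real. Then there is a real irreducible solution which is self-adjoint for a real scalar product.
\end{enumerate}
\end{theorem}

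A rigid solution is conjugate to its transpose, so in that case Schur's lemma already gives an invariant form, symmetric or skew. No such argument is available for $p>0$. Indeed, by the count of parameters, a general solution is then not self-adjoint for any scalar product.

The real scalar product need not be definite. Our second result says which signatures occur: the same ones as for hermitian forms. Let $H$ be a diagonal matrix with $r$ entries $1$ and $s$ entries $-1$, and let $U(r,s)$ be its unitary group. A matrix $M$ is {\it $H$-self-adjoint} if $M^*H=HM$.

\begin{theorem}
\label{thm:herm}
Let $A$ be an irreducible solution consisting of $H$-self-adjoint matrices. Then there is an irreducible solution $A'$ consisting of real $H$-self-adjoint matrices, with $A'_j$ in the $U(r,s)$-orbit of $A_j$ for every $j$, unless $A$ is rigid and not conjugate to a real tuple. The exception does not occur if all the eigenvalues are real.
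\end{theorem}

\begin{remark}
{\rm Irreducibility cannot be dropped from Theorem \ref{thm:form}. The matrices
$$
\begin{pmatrix}1&1\\0&-1\end{pmatrix},\quad
\begin{pmatrix}-1&0\\0&1\end{pmatrix},\quad
\begin{pmatrix}0&-1\\0&0\end{pmatrix}
$$
have sum zero, but their classes contain no symmetric solution. Indeed, $-\det$ is a non-degenerate quadratic form on the plane of traceless symmetric matrices. If the sum of two unit vectors in this plane is isotropic, then it is orthogonal to both of them, hence zero.

The exception in Theorem \ref{thm:herm} is also necessary. Take $r=s=1$, $A_1=\left(\begin{smallmatrix}0&i\\i&0\end{smallmatrix}\right)$, $A_2=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and $A_3=-A_1-A_2$. This rigid triple generates the quaternions over $\R$, so it is not conjugate to a real one.}
\end{remark}

For $s=0$, the fact that sums of hermitian and of real symmetric matrices have the same possible spectra is proved by W.~Fulton \cite{F} and by L.~O'Shea and R.~Sjamaar \cite{OS}. Indefinite hermitian versions of Horn's problem were studied by P.~Foth \cite{Fo} and P.-E.~Paradan \cite{P}. For monodromy groups, invariant hermitian forms were computed in rigid cases in \cite{BH,H}, and their signature under middle convolution in \cite{N}. We do not know of an earlier general existence theorem for self-adjoint solutions.

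Our method uses the correspondence between matrix polynomials and line bundles on spectral curves, see A.~Beauville \cite{B1}. The idea of obtaining symmetric matrices from theta characteristics goes back to A.~Dixon \cite{D}; for singular curves see \cite[Remark 4.4]{B2}. Its real and hermitian forms were developed by V.~Vinnikov \cite{V} and by J.~W.~Helton and Vinnikov \cite{HV}. Curves on blown-up ruled surfaces were applied to Deligne--Simpson problems by E.~Rains \cite{R}, who gives an algorithm for testing whether a general such curve is integral, and, for generic eigenvalues, by J.~C.~Lee and S.~Lee \cite{LL}. We need an irreducible curve with the right local behaviour in every solvable case. We get it by comparing the dimension of the space of symmetric solutions with Crawley-Boevey's inequalities.

Section \ref{sec:main} describes the curves, the matrices, the scalar products, and their signatures. Section \ref{sec:proofs} contains the proofs. Section \ref{sec:horn} gives the application to Horn's problem. The facts on theta characteristics that we use are proved in the Appendix.

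\section{Main Results}
\label{sec:main}

\subsection{Spectral Polynomials}

Fix distinct real numbers $z_1,\dots,z_k$. Put $f(z)=\prod_j(z-z_j)$, $c_j=f'(z_j)$, and $d=k-2$. By Lagrange interpolation, the formulas
$$
A(z)=f(z)\sum_{j=1}^k\frac{A_j}{z-z_j},\qquad A_j=\frac{A(z_j)}{c_j}
$$
identify tuples with sum zero and matrix polynomials of degree at most $d$. The {\it spectral polynomial} $\chi_A=\det(y-A(z))$ lies in the affine space
$$
\cP_n=\{\,y^n+P_1(z)y^{n-1}+\dots+P_n(z)\ :\ \deg P_i\le id\,\}.
$$
Given $j$ and $\xi\in\C$, we always use the local coordinates
$$
x=z-z_j,\qquad w=y/c_j-\xi .
$$
For $m\ge1$ and $P\in\cP_n$, define
\begin{align*}
\nu_{j\xi m}(P)&=\min\{\,mi+l\ :\ x^iw^l\mbox{ occurs in }P\,\},\\
\kappa_{j\xi m}&=\dim\ker(A_j-\xi)^m\qquad(A_j\in C_j).
\end{align*}
The numbers $\kappa_{j\xi m}$ determine the classes, and $\nu_{j\xi m}$ is additive on products. Let
$$
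\cB=\{\,P\in\cP_n\ :\ \nu_{j\xi m}(P)\ge\kappa_{j\xi m}\mbox{ for all }j,\xi,m\,\}.
$$
This set is defined by linear equations on the coefficients of $P$. Let $\cB^\circ\subset\cB$ consist of the irreducible polynomials for which all these inequalities are equalities.

\begin{theorem}
\label{thm:curve}
An irreducible solution exists if and only if $\cB^\circ\ne\emptyset$. In that case $\cB$ is an affine space of dimension $p$, and $\cB^\circ$ is Zariski open in it.
\end{theorem}

\begin{example}
{\rm For four non-zero nilpotent classes of $2\times2$ matrices, $p=1$ and $\cB=\{y^2-cf(z):c\in\C\}$. The set $\cB^\circ$ is given by $c\ne0$.}
\end{example}

\subsection{The Matrices and the Scalar Product}

Let $P\in\cP_n$ be irreducible. Let $\Gamma=\Gamma_P$ be the compact Riemann surface of $P(z,y)=0$, let $g$ be its genus, and let $D_\infty$ be the divisor of poles of $z$. Call a divisor $D$ {\it admissible} if $\deg D=g-1$ and $H^0(\Gamma,\cO(D))=0$. For such $D$, put
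$$
V=\{\,\varphi\in\C(\Gamma)\ :\ \dv\varphi\ge-D-D_\infty\,\}.
$$

\begin{theorem}
\label{thm:construction}
\begin{enumerate}
\item We have $\dim V=n$ and $V\otimes\C(z)=\C(\Gamma)$. Multiplication by $y$ is a matrix polynomial $A(z)$ of degree at most $d$. The corresponding tuple $A$ is irreducible, $\chi_A=P$, and
$$
\dim\ker(A_j-\xi)^m=\nu_{j\xi m}(P).
$$
In particular, $A$ is a solution if $P\in\cB^\circ$.
\item One can choose an admissible $D$ and a meromorphic differential $\omega$ with $\dv\omega=2D$. For any such choice,
\begin{equation}
\label{eq:form}
\langle\varphi,\psi\rangle=\sum_{z(q)=a}\Res_q\frac{\varphi\psi\,\omega}{z-a}
\end{equation}
is a scalar product on $V$, independent of $a\in\C$. The $A_j$ are self-adjoint, and are given by
\begin{equation}
\label{eq:entries}
\langle A_j\varphi,\psi\rangle=\sum_{z(q)=z_j}\Res_q\frac{y\,\varphi\psi\,\omega}{f(z)} .
\end{equation}
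\end{enumerate}
\end{theorem}

\subsection{Real Scalar Products and Their Signatures}

Suppose that $A$ is self-adjoint for a non-degenerate hermitian form $h$, or for the hermitian extension $h$ of a real scalar product. The {\it signature} of a form will mean the number of its positive squares minus the number of its negative squares. For $\xi\in\R$ and $m\ge0$, let $\sg_{j\xi m}$ be the signature of $h((A_j-\xi)^m\,\cdot\,,\cdot\,)$ on the generalized $\xi$-eigenspace of $A_j$. Together with $C_j$, these numbers determine the pair $(h,A_j)$ up to isometry (Lemma \ref{lem:canonical}).

If $P$ is real, then $\Gamma$ has an antiholomorphic involution $\sigma$, whose fixed set $\Gamma(\R)$ is a union of circles. We write $\bar\varphi(q)=\overline{\varphi(\sigma q)}$, and call $\varphi$ {\it real} if $\bar\varphi=\varphi$; likewise for differentials. Let $o$ be an orientation of $\Gamma(\R)$. The Cauchy index $\Ind_q\varphi$ of a real function at $q\in\Gamma(\R)$ is $1$ if $\varphi$ jumps at $q$ from $-\infty$ to $+\infty$, is $-1$ for the opposite jump, and is $0$ otherwise. Put
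$$
I_{j\xi m}(o)=\sum_{q\in\Gamma(\R),\ x(q)=w(q)=0}\Ind_q\frac{w^m}{x}.
$$

\begin{theorem}
\label{thm:real}
Let $P\in\cB^\circ$ be real, let $\Gamma(\R)\ne\emptyset$, and let $o$ be any orientation of $\Gamma(\R)$. Then $D$ and $\omega$ can be chosen so that, in a suitable basis of $V$, the matrices $A_j$ and the scalar product (\ref{eq:form}) are real, and $\sg_{j\xi m}=I_{j\xi m}(o)$ for all $j$, all $\xi\in\R$, and all $m\ge0$.
\end{theorem}

\subsection{Rigid Case}

For polynomials $u,v$ of degree at most $n$, the {\it B\'ezout matrix} is the symmetric $n\times n$ matrix defined by
$$
\frac{u(t)v(t')-u(t')v(t)}{t-t'}=\sum_{i,l=0}^{n-1}\Bez(u,v)_{il}\,t^i\,t'^{\,l}.
$$

\begin{theorem}
\label{thm:rigid}
Suppose that there is a rigid irreducible solution. Then $\cB$ consists of one polynomial $P$, and $\Gamma_P$ is rational. Choose a coordinate $t$ on it such that $t=\infty$ does not lie over $z_1,\dots,z_{k-1}$. Write $z=u(t)/v(t)$ in lowest terms. For $j<k$ put $u_j=u-z_jv$, and let $v_j$ be the polynomial of degree less than $n$ congruent to $vy/c_j$ modulo $u_j$. Then the solution is
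$$
A_j=\Bez(u,v)^{-1}\Bez(u_j,v_j)\quad(j<k),\qquad A_k=-A_1-\dots-A_{k-1},
$$
and it is self-adjoint for the scalar product with matrix $\Bez(u,v)$.

If the eigenvalues are real, then $t,u,v$ can be chosen real. The scalar product is then sign-definite if and only if the zeros of $u_1$ and $u_2$ are real, simple, and interlacing.
\end{theorem}

This applies to every rigid type, including the $E_8$ triple, for which no scalar product is written down in \cite{G}. We do not claim that the entries factor into linear forms in the eigenvalues, as they do in \cite{G} for Simpson's list.

\begin{example}
{\rm In the hypergeometric family, let $A_1$ and $A_2$ have eigenvalues $b_i$ and $b'_i$, and let $A_3$ have rank one. One can take $u_1$ and $u_2$ proportional to $\prod(t-b_i)$ and $\prod(t+b'_i)$. This recovers the interlacing criterion of \cite{G}, the additive counterpart of that of \cite{BH}.}
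\end{example}

\section{Proofs and More Results}
\label{sec:proofs}

We first state the results of Crawley-Boevey that we use. For each $j$ choose a list $\xi_{j1},\dots,\xi_{jd_j}$ such that $\prod_l(A_j-\xi_{jl})=0$ on $C_j$. Consider the star-shaped graph with centre $0$ and legs $[j,1],\dots,[j,d_j-1]$. Define vectors $\alpha$ and $\lambda$ by
$$
\alpha_0=n,\quad \alpha_{[j,l]}=\mathrm{rank}\prod_{i\le l}(A_j-\xi_{ji}),\quad
\lambda_0=-\sum_j\xi_{j1},\quad \lambda_{[j,l]}=\xi_{jl}-\xi_{j,l+1}.
$$
Let $R^+_\lambda$ be the set of positive roots $\beta$ of the graph with $\lambda\cdot\beta=0$. Put $p(\beta)=1-\frac12(\beta,\beta)$, where the form is given by the Cartan matrix. Then $p(\alpha)$ is the number (\ref{eq:p}), and simple roots have $p=0$.

\begin{theorem}[Crawley-Boevey]
\label{thm:CB}
An irreducible solution exists if and only if $\alpha\in R^+_\lambda$ and $p(\alpha)>\sum_ip(\beta_i)$ for every decomposition $\alpha=\sum_i\beta_i$ into two or more elements of $R_\lambda^+$. In that case the variety $X$ of irreducible solutions is irreducible, and for $p=0$ all solutions are conjugate.
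\end{theorem}

This is \cite[Theorem 1]{CB2}, except for the irreducibility of $X$. By \cite[Section 3]{CB2}, $X$ is the image of the variety of simple representations of dimension $\alpha$ of the deformed preprojective algebra. That variety is irreducible by \cite[Theorem 1.2]{CB1}.

Let $\mu_{j\xi m}=\kappa_{j\xi m}-\kappa_{j\xi,m-1}$, where $\kappa_{j\xi0}=0$. This is the number of Jordan blocks with eigenvalue $\xi$ and size at least $m$. We have
\begin{equation}
\label{eq:mu}
\sum_{\xi,m}\mu_{j\xi m}=n,\qquad \sum_{\xi,m}\mu_{j\xi m}^2=n^2-\dim C_j .
\end{equation}
We omit the indices $j,\xi$ when they are fixed.

\subsection{From Curves to Matrices}

Write $\pi$ for the map $z:\Gamma\to\CP^1$, and $\Tr$ for its trace on functions and differentials. We use the following standard fact.

\medskip\noindent
$(*)$ {\it A meromorphic differential $\eta$ is regular on $\pi^{-1}(a)$ if and only if $\Tr(\varphi\eta)$ is regular at $a$ for all functions $\varphi$ regular on $\pi^{-1}(a)$.}
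\medskip

\noindent Indeed, traces of regular differentials are regular. If $\eta$ has a pole on the fibre, then some $\varphi\eta$ has exactly one pole there, a simple one, and its trace has a non-zero residue.

\begin{pf}[Proof of Theorem \ref{thm:construction}]
By Riemann--Roch, $\cO(D)$ has no cohomology. Hence $\pi_*\cO(D)\cong\cO(-1)^n$, and
\begin{equation}
\label{eq:trivial}
\pi_*\cO(D+D_\infty)=V\otimes\cO,\qquad\dim V=n .
\end{equation}
Since $P\in\cP_n$, the poles of $y$ are bounded by $dD_\infty$. So $y$ acts as a matrix polynomial of degree at most $d$. Its characteristic polynomial is $P$, the minimal polynomial of $y$ over $\C(z)$. An invariant subspace would give a factor of $P$, so $A$ is irreducible.

Taking the fibre of (\ref{eq:trivial}) at $z_j$ gives
\begin{equation}
\label{eq:fibre}
V=\bigoplus_{z(q)=z_j}\cO(D)_q/x\,\cO(D)_q ,
\end{equation}
where $A_j-\xi$ acts as multiplication by $w$. Therefore
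\begin{equation}
\label{eq:kernel}
\dim\ker(A_j-\xi)^m=\sum_{z(q)=z_j}\min(\ord_qx,\ m\ord_qw).
\end{equation}
On the other hand, up to a constant, $P$ is a product of factors $w-w_i(x)$ with Puiseux series $w_i$. A point $q$ accounts for $\ord_qx$ of them. If $x$ has weight $m$ and $w$ has weight $1$, each of these factors has order $\min(1,m\ord_qw/\ord_qx)$. Thus (\ref{eq:kernel}) equals $\nu_{j\xi m}(P)$.

The existence of $D$ and $\omega$ is Lemma \ref{lem:theta}. For $\varphi,\psi\in V$, the poles of $\varphi\psi\omega$ are bounded by $2D_\infty$. So $\Tr(\varphi\psi\omega)$ is regular on $\C$ with at most a double pole at $\infty$. It is therefore a constant multiple of $dz$, and the constant is (\ref{eq:form}) for every $a$. Taking an unramified fibre shows that the form is non-degenerate. Taking $a=z_j$ and using (\ref{eq:fibre}) gives (\ref{eq:entries}), which is symmetric in $\varphi$ and $\psi$.
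\end{pf}

\subsection{Existence of the Curve}

\begin{lemma}
\label{lem:dim}
Let $X^{\rm sym}\subset X$ be the set of symmetric irreducible solutions. When non-empty, $X$ and $X^{\rm sym}$ are smooth, of dimensions $2p+n^2-1$ and $p+n(n-1)/2$.
\end{lemma}

\begin{pf}
The differential of the sum map on $\prod C_j$ has image $\sum_j[\mathfrak{gl}_n,A_j]$. Its orthogonal complement under the trace form is the centralizer of $A$. So at an irreducible tuple the image is $\mathfrak{sl}_n$, which gives the claim for $X$.

Transposition preserves $C_j$ and reverses its symplectic form $([Y,A_j],[Y',A_j])\mapsto\tr(A_j[Y,Y'])$. Its fixed set is therefore smooth of dimension $\frac12\dim C_j$. Passing to fixed parts in the differential, we see that the sum map on symmetric tuples is a submersion at $A$ onto the symmetric matrices with the given trace. Hence
$$
\dim X^{\rm sym}=\frac12\sum_j\dim C_j-\frac{n(n+1)}2+1=p+\frac{n(n-1)}2 .
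$$
\end{pf}

If $P\in\cB$, the conditions with $m=n$ force $P(z_j,y)$ to be the characteristic polynomial of $c_jA_j$. Consequently $\nu_{j\xi m}(P)$ is at most the algebraic multiplicity of $\xi$ in $C_j$. So
\begin{equation}
\label{eq:stable}
\nu_{j\xi m}(P)=\kappa_{j\xi m}\qquad\mbox{for }P\in\cB,\ m\ge e_{j\xi},
\end{equation}
where $e_{j\xi}$ is the largest size of a Jordan block with eigenvalue $\xi$, or $0$ if there is none.

\begin{lemma}
\label{lem:upper}
The set $\cB^\circ$ is Zariski open in $\cB$. If it is non-empty, then so is $X^{\rm sym}$, and $\dim\cB^\circ\le p$.
\end{lemma}

\begin{pf}
By (\ref{eq:stable}), the equalities defining $\cB^\circ$ are finitely many open conditions. A polynomial monic in $y$ lies in $\cP_n$ exactly when its $n$ roots are $O(|z|^d)$ at infinity. So its monic factors lie in the spaces $\cP_i$. The multiplication maps $\cP_i\times\cP_{n-i}\to\cP_n$ are proper, since bounds on a product bound its roots and hence its factors. Thus irreducibility is open too.

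By Theorem \ref{thm:construction}, applied with an orthonormal basis of $V$, every $P\in\cB^\circ$ equals $\chi_A$ for some $A\in X^{\rm sym}$. The group $O_n(\C)$ acts on $X^{\rm sym}$ with stabilizers $\pm1$ and preserves $\chi_A$. Lemma \ref{lem:dim} now gives the bound.
\end{pf}

\begin{lemma}
\label{lem:lower}
If $A$ is a solution, then $\chi_A\in\cB$ and $\dim\cB\ge p$.
\end{lemma}

\begin{pf}
Substitute $x=\epsilon w^m$, with $\epsilon$ a general constant. Then $\chi_A$ vanishes at $w=0$ to order $\nu_{j\xi m}(\chi_A)$. This order is the dimension of the cokernel of $y-A(z)$ on $\C[[w]]^n$. Modulo $w^m$ the matrix equals $c_j(w-(A_j-\xi))$, and the cokernel becomes $\C^n/(A_j-\xi)^m\C^n$. Hence $\nu_{j\xi m}(\chi_A)\ge\kappa_{j\xi m}$.

Now count the equations of $\cB$. For fixed $j,\xi$, the monomial $x^iw^l$ is forbidden when
$$
l<\max_{m\ge0}(\kappa_m-mi)=\sum_m\max(\mu_m-i,0).
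$$
Summing over $i\ge0$ gives $\sum_m\mu_m(\mu_m+1)/2$ equations. By (\ref{eq:mu}), there are $(n^2+n-\dim C_j)/2$ equations for each $j$.

Their linear parts are dependent. Indeed, the equations with $i=0$ prescribe each $P_1(z_j)$, while $\sum_jP_1(z_j)/c_j=0$ holds identically because $\deg P_1\le k-2$. Since $\cB\ne\emptyset$, we obtain
$$
\dim\cB\ge n+d\,\frac{n(n+1)}2-\sum_j\frac{n^2+n-\dim C_j}2+1=p .
$$
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:curve}]
By Lemmas \ref{lem:upper} and \ref{lem:lower}, it is enough to show that $\dim(\cB\setminus\cB^\circ)<p$ when an irreducible solution exists. Let the $j$-th list in Theorem \ref{thm:CB} consist of the roots of the minimal polynomial of $C_j$, with equal roots adjacent.

Take $P\in\cB\setminus\cB^\circ$ and write it as a product of monic irreducible factors $P^{(i)}$, possibly repeated. By Theorem \ref{thm:construction}, each $P^{(i)}$ gives an irreducible tuple $A^{(i)}$, and $P^{(i)}$ lies in the set $\cB^\circ$ of the classes of $A^{(i)}$. Moreover,
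$$
\sum_i\dim\ker(A^{(i)}_j-\xi)^m=\nu_{j\xi m}(P).
$$
By (\ref{eq:stable}), the minimal polynomial of $C_j$ annihilates every $A_j^{(i)}$. So we can use the same lists, graph, and $\lambda$ for all these tuples. By Theorem \ref{thm:CB}, their vectors $\beta_i$ lie in $R^+_\lambda$.

The vector $\alpha-\sum_i\beta_i$ vanishes at the centre. Consider a vertex $[j,l]$ such that $\xi_{jl}$ is the $m$-th occurrence of $\xi$ in the list. The entry at this vertex is $\nu_{j\xi m}(P)-\kappa_{j\xi m}\ge0$. If it is positive, then $m<e_{j\xi}$, so $\lambda_{[j,l]}=0$. Thus $\alpha$ is the sum of the $\beta_i$ and of some simple roots belonging to $R_\lambda^+$. There are at least two summands, because $P\notin\cB^\circ$. Theorem \ref{thm:CB} gives $\sum_ip(\beta_i)<p$.

There are only finitely many possibilities for the classes of the $A^{(i)}$. For each of them, by Lemma \ref{lem:upper}, the products $\prod_iP^{(i)}$ form a set of dimension at most $\sum_ip(\beta_i)<p$.
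\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:form}, part 1]
By Theorem \ref{thm:curve} and Lemma \ref{lem:upper}, $X^{\rm sym}\ne\emptyset$. If $G$ conjugates one irreducible symmetric tuple to another, then $G^TG$ is scalar by Schur's lemma. So conjugacy on $X^{\rm sym}$ is conjugacy under $O_n(\C)$, and Lemma \ref{lem:dim} gives $p$ parameters.
\end{pf}

\subsection{Real Solutions}

A non-zero real differential whose order at every real point is even defines an orientation of $\Gamma(\R)$.

\begin{lemma}
\label{lem:index}
Let $P$ be real and irreducible, and let $D$ be admissible. Let $\omega$ be a real differential with $\dv\omega=D+\sigma D$, defining the orientation $o$. Then the tuple of Theorem \ref{thm:construction} is self-adjoint for the non-degenerate hermitian form
\begin{equation}
\label{eq:h}
h(\varphi,\psi)=\Tr(\varphi\bar\psi\,\omega)/dz
\end{equation}
on $V$, and $\sg_{j\xi m}=I_{j\xi m}(o)$. In particular, all $\sg_{j\xi m}$ vanish if $\Gamma(\R)=\emptyset$.
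\end{lemma}

\begin{pf}
As in the proof of Theorem \ref{thm:construction}, $h$ takes constant values, is non-degenerate, and satisfies
$$
h((A_j-\xi)^m\varphi,\psi)=\sum_{z(q)=z_j}\Res_q\frac{w^m}{x}\,\varphi\bar\psi\,\omega .
$$
The generalized $\xi$-eigenspace is the sum of the terms of (\ref{eq:fibre}) with $w(q)=0$. The term $q$ pairs only with the term $\sigma q$. So a pair of non-real points contributes signature zero.

At a real point take a real coordinate $t$ increasing along $o$, and a real generator of $\cO(D)_q$. The form becomes $\Res_0(\varphi\bar\psi\,\gamma\,dt)$ on power series $\varphi,\psi$, where $\gamma$ is $w^m/x$ times a positive unit. It vanishes if $\gamma$ is regular. If $\gamma=ct^{-l}+\cdots$ with $l>0$, its non-zero block is an anti-triangular $l\times l$ matrix with $c$ along the anti-diagonal. The signature is $0$ for even $l$ and the sign of $c$ for odd $l$. This is $\Ind_q(w^m/x)$.
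\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:real}]
Lemma \ref{lem:realtheta} gives an admissible $D=\sigma D$ and a real $\omega$ with $\dv\omega=2D$ which defines $o$. The space $V$ has a basis of real functions. In it the $A_j$ and the form (\ref{eq:form}) are real, and (\ref{eq:h}) is the hermitian extension of (\ref{eq:form}). Apply Lemma \ref{lem:index}.
\end{pf}

\begin{lemma}
\label{lem:points}
Suppose that $\cB^\circ\ne\emptyset$ and that each $C_j$ is stable under complex conjugation.
\begin{enumerate}
\item If $p>0$, every non-empty Zariski open subset of $\cB^\circ$ contains a real $P$ with $\Gamma_P(\R)\ne\emptyset$.
\item If $p=0$ and all the eigenvalues are real, the unique $P\in\cB$ is real and $\Gamma_P(\R)\ne\emptyset$.
\end{enumerate}
\end{lemma}

\begin{pf}
The affine space $\cB$ is defined over $\R$. If $p>0$, there is a point $(a,b)\in\R^2$ such that $P\mapsto P(a,b)$ is not constant on $\cB$. The real $P\in\cB$ with $P(a,b)<0$ form a half-space, which is Zariski dense in $\cB$. Since it is monic, such a $P$ has a real root $y>b$ for every real $z$ near $a$. If $P$ is irreducible, all but finitely many of these points are smooth. This proves 1.

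In case 2, suppose that $\Gamma_P(\R)=\emptyset$. Then $\sigma$ pairs off the terms of (\ref{eq:kernel}), so all the $\mu_{j\xi m}$ are even. By (\ref{eq:mu}), $n$ is even and $4$ divides each $\dim C_j$. Then $p$ is odd, a contradiction.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:form}, part 2]
If $p>0$, or if all the eigenvalues are real, use Theorem \ref{thm:curve}, Lemma \ref{lem:points}, and Theorem \ref{thm:real}. It remains to consider a real rigid solution $A$. By part 1 it is self-adjoint for a complex scalar product. By Schur's lemma this product spans the space of matrices $G$ with $A_j^TG=GA_j$ for all $j$. These equations are real, so a non-zero multiple of the product is real.
\end{pf}

\subsection{General Solutions and Their Curves}

Assume that $\cB^\circ\ne\emptyset$. We use a blown-up ruled surface, as in \cite{R,LL}. Let $S_0$ be the total space of $\cO(d)$ on $\CP^1$, with charts $(z,y)$ and $(1/z,y/z^d)$. Each $P\in\cP_n$ defines a compact curve in $S_0$. The form $\Omega=dz\wedge dy/f(z)$ has no zeros on $S_0$, and its only poles are simple ones along the fibres $F_j=\{z=z_j\}$.

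For each $j$ and each eigenvalue $\xi$, blow up $e_{j\xi}$ times over the point $x=w=0$, each time at the point of the strict transform of $F_j$. Call the resulting surface $\hat S$. Over that point we get a chain of exceptional curves $E_1,\dots,E_{e_{j\xi}}$. Along $E_m$ the function $x$ has order $m$ and $w$ has order $1$, and $P$ has order $\nu_m(P)$. The strict transform of $\{w=0\}$ meets this chain only in $E_1$, away from $E_2$.

Let $S\subset\hat S$ be the complement of the strict transforms of the $F_j$. Each centre was a smooth point of the polar divisor of $\Omega$. Hence $\Omega$ has neither zeros nor poles on $S$.

\begin{lemma}
\label{lem:genus}
For $P\in\cB^\circ$, the strict transform of $\{P=0\}$ lies in $S$ and has arithmetic genus $p$. Thus $g\le p$, with equality exactly when the strict transform is smooth.
\end{lemma}

\begin{pf}
After $m$ blow-ups, use the coordinates $x_m=x/w^m$ and $w$ at the point of the strict transform of $F_j$. The curve has equation $P/w^{\kappa_m}=0$, in which $x^iw^l$ has become $x_m^iw^{mi+l-\kappa_m}$. Its multiplicity at the origin is $\kappa_{m+1}-\kappa_m=\mu_{m+1}$. This vanishes for $m=e_{j\xi}$, so the final curve lies in $S$.

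The direct image of the structure sheaf of the curve in $S_0$ is $\bigoplus_{i=0}^{n-1}\cO(-id)$. So that curve has arithmetic genus $1-n+dn(n-1)/2$. The blow-ups subtract $\sum\mu_{j\xi m}(\mu_{j\xi m}-1)/2$. By (\ref{eq:mu}) the result is $p$.
\end{pf}

\begin{lemma}
\label{lem:general}
There is a non-empty Zariski open set $\cB'\subset\cB^\circ$ with the following properties. For $P\in\cB'$, the genus of $\Gamma_P$ is $p$, and every solution with spectral polynomial $P$ is obtained from an admissible divisor on $\Gamma_P$ as in Theorem \ref{thm:construction}.
\end{lemma}

\begin{pf}
The map $\chi:X\to\cB$ is dominant and $X$ is smooth. So $\chi$ is a submersion over a non-empty open set $\cB'\subset\cB^\circ$. Take $P\in\cB'$ and a solution $A$ obtained from a divisor on $\Gamma_P$. A tangent vector to $X$ at $A$ has the form $\dot A_j=[Y_j,A_j]$ with $\sum\dot A_j=0$. Let $Q$ be the corresponding variation of $P$. The variation of the eigenvalue $y$ at fixed $z$ is $\dot y=-Q/(\partial P/\partial y)$.

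We claim that $\eta_Q=\dot y\,dz/f(z)$ is holomorphic on $\Gamma_P$. A function $\varphi$ on $\Gamma_P$ acts on $V\otimes\C(z)$ by a matrix $\Phi(z)$ commuting with $A(z)$. For general $z$, the values of $\dot y$ are the diagonal entries of $\dot A(z)$ in an eigenbasis of $A(z)$. Hence
$$
\Tr(\varphi\eta_Q)=\sum_j\frac{\tr(\Phi(z)\dot A_j)}{z-z_j}\,dz .
$$
Let $\varphi$ be regular over $a\in\CP^1$. Then $\Phi$ is regular at $a$, by (\ref{eq:trivial}). The right side is then regular at $a$ as well: for $a=z_j$ because $\tr(\Phi(z_j)[Y_j,A_j])=0$, and for $a=\infty$ because $\sum\dot A_j=0$. The claim follows from $(*)$.

The polynomials $Q$ fill a space of dimension $p$, and $Q\mapsto\eta_Q$ is injective since $\deg_yQ<n$. So $g\ge p$, and $g=p$ by Lemma \ref{lem:genus}.

Any solution with spectral polynomial $P$ makes $\C(z)^n$ a one-dimensional space over $\C(\Gamma_P)$. It comes from an admissible divisor exactly when the sheaf $\cO^n$ is stable under $\pi_*\cO_{\Gamma_P}$. After shrinking $\cB'$, we may normalize the curves simultaneously. The integral closure of $\C[z]$ then has a basis $G_i(z,y)/\Delta(z)$, where $\Delta$ is monic and the coefficients of the polynomials $G_i,\Delta$ are regular functions on $\cB'$. The same holds in the chart at infinity. Stability means that $\Delta$ divides all $G_i(z,A(z))$, and likewise in the second chart. Thus the solutions obtained from divisors form a Zariski closed subset of $\chi^{-1}(\cB')$.

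The admissible divisor classes on $\Gamma_P$ form a variety of dimension $g=p$. Distinct classes give non-conjugate solutions, since the solution determines the module (\ref{eq:trivial}). So this closed subset has dimension at least $p+p+(n^2-1)=\dim X$. As $X$ is irreducible, it is all of $\chi^{-1}(\cB')$.
\end{pf}

\subsection{From Hermitian Forms to Real Ones}

\begin{lemma}
\label{lem:canonical}
The class $C_j$ and the numbers $\sg_{j\xi m}$ determine the pair $(h,A_j)$ up to isometry.
\end{lemma}

\begin{pf}
We use the canonical form of a self-adjoint operator \cite[Chapter 5]{GLR}. The pair is an orthogonal sum of two kinds of blocks. The first kind is a pair of Jordan blocks with conjugate non-real eigenvalues, with a standard form. The second is a Jordan block with a real eigenvalue, with Gram matrix $\pm1$ times the anti-diagonal unit matrix.

A block of the second kind, with eigenvalue $\xi$ and size $l$, contributes its sign to $\sg_{j\xi m}$ if $l-m$ is positive and odd, and contributes $0$ otherwise. So the sum of the signs of such blocks is $\sg_{j\xi,l-1}-\sg_{j\xi,l+1}$. Their number is given by $C_j$.
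\end{pf}

\begin{lemma}
\label{lem:orientation}
Let a solution $A$ be self-adjoint for a non-degenerate hermitian form $h$, and let $P=\chi_A\in\cB'$. Then $P$ is real, and $\sg_{j\xi m}=I_{j\xi m}(o)$ for some orientation $o$ of the possibly empty set $\Gamma_P(\R)$.
\end{lemma}

\begin{pf}
The matrix $A(z)$ is self-adjoint for real $z$, so $P$ is real. By Lemma \ref{lem:general}, $A$ comes from an admissible divisor $D$. Extend $h$ sesquilinearly to $V\otimes\C(z)=\C(\Gamma)$. Since $y$ is self-adjoint, $h(\varphi,\psi)=h(\varphi\bar\psi,1)$. By non-degeneracy of the trace, $h$ is given by (\ref{eq:h}) for a unique differential $\omega$. It is real because $h$ is hermitian.

The stalk $\Lambda_a$ of $\pi_*\cO(D)$ is $V\otimes\cO_a$ for $a\in\C$, and $z^{-1}V\otimes\cO_a$ for $a=\infty$. As $h$ is non-degenerate on $V$, a function $\varphi$ lies in $\Lambda_a$ exactly when $h(\varphi,\psi)\,dz$ is regular at $a$ for all $\psi\in\Lambda_{\bar a}$. By $(*)$, this says that on the fibre over $a$ the conditions $\dv\varphi+D\ge0$ and $\dv\varphi-\sigma D+\dv\omega\ge0$ are equivalent. Hence $\dv\omega=D+\sigma D$, and Lemma \ref{lem:index} applies.
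\end{pf}

If the curve has no real points, Theorem \ref{thm:real} does not apply to it. The next lemma replaces the curve without changing the signatures.

\begin{lemma}
\label{lem:boundary}
Let $p>0$, and let $P\in\cB'$ be real with $\Gamma_P(\R)=\emptyset$. Then there are a real $P'\in\cB'$ with $\Gamma_{P'}(\R)\ne\emptyset$ and an orientation $o$ of $\Gamma_{P'}(\R)$ for which all $I_{j\xi m}(o)$ vanish.
\end{lemma}

\begin{pf}
Since $P$ is real, the classes are stable under conjugation, and $\hat S$ is defined over $\R$. Choose $P'$ by Lemma \ref{lem:points}. By Lemmas \ref{lem:genus} and \ref{lem:general}, the strict transforms of the two curves are smooth, so they are $\Gamma_P$ and $\Gamma_{P'}$.

The function $\rho=P'/P$ has divisor $\Gamma_{P'}-\Gamma_P$ on $\hat S$. It is therefore smooth on $\hat S(\R)$, with $0$ as a regular value. It equals $1$ on the strict transforms of the $F_j$, and tends to $1$ at infinity in $S_0$. Thus $R=\{\rho\le0\}$ is a compact surface in $S(\R)$ with boundary $\Gamma_{P'}(\R)$. The form $\Omega$ orients $R$. Let $o$ be the boundary orientation.

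Fix $j$, a real eigenvalue $\xi$, and $m\ge0$. Put $\gamma=x/w^m$ and $Z=\bigcup_{l>m}E_l$. The order of $\gamma$ along $E_l$ is $l-m$. So, in $S$ near the exceptional chain, the zeros of $\gamma$ lie exactly on $Z$, and its poles are disjoint from $Z$. Hence $I_{j\xi m}(o)$ is the sum of the local degrees of $\gamma|_{\partial R}$ at the finitely many points of $Z\cap\partial R$.

Choose a compact neighbourhood $U$ of $Z\cap R$ in $R$ on which $\gamma$ is smooth and vanishes only on $Z$. Let $b$ be a smooth function on $\R$ with integral $1$ and support in a sufficiently small interval around $0$. The form $b(\gamma)\,d\gamma$ on $U$ extends by zero to a closed $1$-form on $R$. Its integral over $\partial R$ is the above sum of local degrees. By Stokes' theorem it is zero.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:herm}]
Let $h$ be the hermitian form with matrix $H$. First let $p=0$. If the eigenvalues are real, $A$ is conjugate to a real tuple by Theorem \ref{thm:form}. If $A$ is conjugate to a real tuple, that tuple is self-adjoint for a real scalar product, again by Theorem \ref{thm:form}. By Schur's lemma the hermitian extension of this product corresponds to a real multiple of $h$. Rescale the product and choose a real basis with Gram matrix $H$. This gives $A'$.

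Now let $p>0$. The map $A_j\mapsto HA_j^*H$ is an antiholomorphic involution of $C_j$. The fixed part of the tangent space $[\mathfrak{gl}_n,A_j]$ is $[\mathfrak u(r,s),A_j]$, so the $U(r,s)$-orbit of $A_j$ is open in the fixed set. The same map gives an involution of the smooth irreducible variety $X$. Near $A$ its fixed set is totally real of maximal dimension, hence Zariski dense in $X$. So we can move $A$ slightly, within the given orbits, to arrange that $\chi_A\in\cB'$.

By Lemma \ref{lem:orientation}, followed by Lemma \ref{lem:boundary} if the curve has no real points, there is a real $P\in\cB'$ with $\Gamma_P(\R)\ne\emptyset$ and an orientation $o$ such that the $I_{j\xi m}(o)$ are the numbers $\sg_{j\xi m}$ of $A$. Theorem \ref{thm:real} gives a real irreducible solution $A'$ and a real scalar product with these same numbers. Let $h'$ be its hermitian extension. By Lemma \ref{lem:canonical}, $(h',A'_j)$ is isometric to $(h,A_j)$ for each $j$. In particular, the scalar product has Gram matrix $H$ in some real basis. In this basis the isometries belong to $U(r,s)$.
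\end{pf}

\subsection{Rigid Case}

\begin{pf}[Proof of Theorem \ref{thm:rigid}]
Theorem \ref{thm:curve} and Lemma \ref{lem:genus} show that $\cB=\cB^\circ=\{P\}$ and $g=0$. Take $D$ to be minus the point $t=\infty$. Then $V$ has the basis $t^i/v$, $0\le i<n$. For $j<k$ we have $\deg u_j=n$, and (\ref{eq:fibre}) identifies $V$ with $\C[t]/(u_j)$. Let $M_\varphi$ be the matrix of multiplication by $\varphi$ on this algebra. The $j$-th matrix of the solution is $M_{v_j}M_v^{-1}$.

Reducing the definition of the B\'ezout matrix modulo $u_j(t)$ gives $\Bez(u_j,\varphi)=M_\varphi\Bez(u_j,1)$. The matrix $\Bez(u_j,1)$ is anti-triangular and invertible. Since $\Bez(u_j,v)=\Bez(u,v)$, we get
$$
M_{v_j}M_v^{-1}=\Bez(u_j,v_j)\Bez(u,v)^{-1}.
$$
Conjugation by $\Bez(u,v)$ gives the stated formula. Self-adjointness follows from the symmetry of B\'ezout matrices.

For real eigenvalues the curve has a real point by Lemma \ref{lem:points}, so it has a real coordinate. Finally, $\Bez(u_1,u_2)=(z_1-z_2)\Bez(u,v)$. By Hermite's theorem \cite{KN}, the B\'ezout matrix of two real polynomials of degree $n$ is sign-definite exactly when their zeros are real, simple, and interlacing.
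\end{pf}

\section{Connections with Horn's Problem}
\label{sec:horn}

For diagonalizable classes, irreducibility is not needed. Applying Theorem \ref{thm:form} to the composition factors of a solution shows that such classes contain a symmetric solution whenever they contain any solution. The real version extends the result of \cite{F,OS} quoted in the Introduction to all signatures.

\begin{corollary}
Let $A_1,\dots,A_k$ be diagonalizable $H$-self-adjoint matrices with real eigenvalues and sum zero. Then their $U(r,s)$-orbits contain real matrices with sum zero.
\end{corollary}

\begin{pf}
The orbit of $A_j$ is determined by the dimension and the signature of each eigenspace. We use induction on $n$. Let $W$ be a minimal non-zero invariant subspace. Then $W^\perp$ is invariant too, so $W$ is either non-degenerate or isotropic. In the first case, apply Theorem \ref{thm:herm} to $W$ and the induction hypothesis to $W^\perp$.

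In the second case, apply the induction hypothesis to $W^\perp/W$. Passing to this quotient keeps the signature of each eigenspace $E$ and lowers its dimension by $2\dim(E\cap W)$. By Theorem \ref{thm:form}, the classes of the $A_j|_W$ contain complex symmetric matrices with sum zero. Regard them as real operators, self-adjoint for the real part of the standard bilinear form. Their eigenspaces have real dimensions $2\dim(E\cap W)$ and signature zero. The orthogonal sum of the two real tuples lies in the required orbits.
\end{pf}

\section{Appendix}
\label{sec:appendix}

Here we prove the two statements on theta characteristics used above. The first is classical. For real theta characteristics and the orientations they define, see \cite{GH,V,Ku}. We need one without sections for a prescribed orientation, and include a proof.

Write the Jacobian of $\Gamma$ as $J=\C^g/(\Z^g+\tau\Z^g)$, using a symplectic homology basis. For $a,b\in\Z^g$ put
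$$
\theta_{ab}(\zeta)=\sum_{m\in\Z^g+a/2}\exp\left(\pi i\,m^T\tau m+2\pi i\,m^T(\zeta+b/2)\right).
$$
If $2D$ is canonical, then $\Theta_D=\{e\in J:H^0(\cO(D+e))\ne0\}$ is the zero set of some $\theta_{ab}$. This gives a bijection between the classes of such $D$ and the pairs $(a,b)$ modulo $2$, and distinct pairs have distinct zero sets \cite{M}. For $g=0$ every divisor of degree $-1$ is admissible, and theta functions are not needed.

\begin{lemma}
\label{lem:theta}
There is an admissible $D$ such that $2D$ is canonical.
\end{lemma}

\begin{pf}
The functions $\theta_{ab}(2\zeta)$ span the sections of the fourth power of the theta line bundle, which has no base points \cite{M}. So some $\theta_{ab}(0)$ is non-zero.
\end{pf}

\begin{lemma}
\label{lem:constant}
Let $\sigma$ be an antiholomorphic involution of $\Gamma$. Suppose that $2D$ is canonical and $\sigma D\sim D$. Then there is $e\in(1-\sigma)J$ with $2e=0$ such that $D+e$ is admissible.
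\end{lemma}

\begin{pf}
The involution $\iota=-\sigma$ of $J$ preserves $\Theta_D$ and reverses the intersection form. Its fixed sublattice is primitive and isotropic of rank $g$. Choose the symplectic basis so that this sublattice is $\Z^g$. Then $\iota$ is complex conjugation, $(1-\sigma)J=\R^g/\Z^g$, and
$$
\tau=N/2+iT,
$$
where $N$ is an integer symmetric matrix and $T$ is positive definite.

Let $\Theta_D$ be the zero set of $\theta_{ab}$. Let $\delta$ be the vector of diagonal entries of $N$, and put $c=\delta+Na$. For $m=l+a/2$ with $l\in\Z^g$,
\begin{equation}
\label{eq:phase}
\exp(\pi i\,m^TNm)=(-1)^{l^Tc}\exp(\pi i\,a^TNa/4).
\end{equation}
Using $\bar\tau=N-\tau$ and replacing $m$ by $-m$, we find that $\overline{\theta_{ab}(\bar\zeta)}$ is a constant multiple of $\theta_{a,b+c}(\zeta)$. Since $\Theta_D$ is invariant, $c$ is even. So (\ref{eq:phase}) is constant on $\Z^g+a/2$.

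Expand $\theta_{ab'}(0)^2$ as a double series over $m_1,m_2$. Summation over $b'\in\{0,1\}^g$ leaves only the terms with $m_1+m_2\in2\Z^g$. Writing $m_1=l+m$ and $m_2=l-m$, we obtain
$$
\sum_{b'}\theta_{ab'}(0)^2=2^g\sum_{l\in\Z^g}(-1)^{l^T\delta}e^{-2\pi\,l^TTl}\sum_{m\in\Z^g+a/2}e^{\pi i\,m^TNm}\,e^{-2\pi\,m^TTm}.
$$
The sum over $l$ is positive by Poisson summation, since the Fourier transform of a Gaussian is positive. The sum over $m$ is non-zero, since all its terms have the same argument. So some $\theta_{ab'}(0)=\theta_{ab}((b'-b)/2)$ is non-zero. Take $e=(b'-b)/2$.
\end{pf}

\begin{lemma}
\label{lem:realtheta}
Let $\Gamma(\R)\ne\emptyset$, and let $o$ be any orientation of $\Gamma(\R)$. There are an admissible divisor $D=\sigma D$ and a real differential $\omega$ with $\dv\omega=2D$ which defines $o$.
\end{lemma}

\begin{pf}
Remove a pair of conjugate points from $\Gamma$ to get a real affine curve. A continuous $1$-form on $\Gamma(\R)$ which is positive for $o$ is a combination of regular real differentials on this curve, with continuous coefficients. Approximate the coefficients by real regular functions, using the Stone--Weierstrass theorem. This gives a real differential $\omega_0$ which defines $o$ and has no zeros or poles on $\Gamma(\R)$. Thus $\dv\omega_0=D_0+\sigma D_0$ for some $D_0$ of degree $g-1$.

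Take a real point $q_0$ and a divisor $M$ of degree zero with $D_0+2M\sim(g-1)q_0$. Then $D_1=D_0+M-\sigma M$ satisfies
\begin{equation}
\label{eq:D}
D_1+\sigma D_1=\dv\omega_0,\qquad \sigma D_1\sim D_1 .
\end{equation}
By Lemma \ref{lem:constant}, we can make $D_1$ admissible by adding a divisor $M'-\sigma M'$ whose class has order at most $2$. This preserves (\ref{eq:D}).

Write $\sigma D_1-D_1=\dv\varphi$. The function $\varphi\bar\varphi$ is constant, and it is positive because $\Gamma(\R)\ne\emptyset$. Scale $\varphi$ so that $\varphi\bar\varphi=1$. By Hilbert's Theorem 90, $\varphi=\psi/\bar\psi$ for some function $\psi$. Then $D=D_1+\dv\psi$ and $\omega=\psi\bar\psi\,\omega_0$ have the required properties.
\end{pf}

\end{document}
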